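\documentclass[a4paper,fleqn,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Factorized DWPF's at roots of unity]
{Factorized domain wall partition functions at all roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vertex models. Height models. Domain wall boundary conditions}

\begin{abstract}
We prove the conjecture of Foda, Wheeler and Zuparic on the domain wall
partition function of the $N$-state Deguchi-Akutsu model, for every
$N\geq 2$. We also obtain:
{\bf 1.} A factorization on rectangular lattices with an arbitrary lower
boundary,
{\bf 2.} A converse, which says that primitive $N$-th roots of unity are the
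only values of the deformation parameter that give a product of binomials,
{\bf 3.} A product formula for elliptic $N$-state height models, and
{\bf 4.} A product formula for $N^n$-state models based on $sl(n+1)$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

{\bf Domain wall partition functions (DWPF's)} go back to Korepin
\cite{korepin}. The DWPF of the six-vertex model is a determinant
\cite{izergin}, and so are those of its fused versions \cite{cfk}. In the
free fermion model in external fields it is a product \cite{cfwz}.

{\bf The $N$-state Deguchi-Akutsu ($N$--DA) models} \cite{da} generalize the
free fermion model. They are built on $N$-dimensional representations of
$U_q(sl_2)$ at a root of unity. The highest weight of such a representation is
a free parameter, and plays the part of an external field.

{\bf The conjecture.} Foda, Wheeler and Zuparic \cite{fwz} found a product
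formula for the $N$--DA DWPF when $N\in\{2,3,4\}$, working from tables of
weights, and conjectured it for all $N$. They later obtained an elliptic
analogue for $N=2$ \cite{fwz2}. A product of the same shape occurs in the fused
$sl(1|n)$ model of Aggarwal, Borodin and Wheeler \cite{abw}, where $q$ is
generic and the colours are fermionic. We know of no earlier proof of the
conjecture for $N\geq5$.

{\bf In this work,} we prove the conjecture (Theorem {\bf\ref{main}}) and four
further results. With arbitrary states on the lower boundary, the partition
function is an explicit product times a symmetric polynomial (Theorem
{\bf\ref{boundary}}). This extends to all $N$ the Tokuyama-type factorization
known for free fermions \cite{bbf}. The DWPF is not a product for any other
value of the deformation parameter (Theorem {\bf\ref{converse}}). The elliptic
result of \cite{fwz2} on the Felderhof-type model extends to all $N$ (Theorem
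{\bf\ref{elliptic}}), and the trigonometric result extends to all ranks
(Theorem {\bf\ref{rank}}).

{\bf Weight functions.} Following Tarasov and Varchenko \cite{tv} and Felder,
Tarasov and Varchenko \cite{ftv}, we regard a vertex as a change of basis
between two families of symmetric functions. In the trigonometric case these
are, up to normalization, the spin Hall-Littlewood functions of \cite{bp}. For
their relation to spin-$\frac12$ DWPF's, see \cite{prs}.

{\bf Wheels.} At a root of unity the relevant weight functions obey the wheel
condition that Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{fjmmt} studied
for Hall-Littlewood polynomials. Our main observation is that the DWPF is the
value of one weight function on a union of geometric progressions, and that the
wheel condition locates all zeros of that value.

{\bf Outline of paper.} Section {\bf 1} treats the $N$--DA models, and section
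{\bf 2} the converse. Sections {\bf 3} and {\bf 4} treat the elliptic and higher
rank models. Remarks follow in section {\bf 5}. Appendix {\bf A} derives a
closed formula for the weights and compares it with the tables in \cite{fwz}.

\section{The $N$-state Deguchi-Akutsu ($N$--DA) models}

\subsection{Notation}
Let $N\geq2$ and $M=N-1$. Unless we say otherwise, $\rho$ is a primitive $N$-th
root of unity. We write
\[
\{a,b\}_n=\prod_{r=0}^{n-1}(a-\rho^rb),\qquad (a)_n=\{1,a\}_n,\qquad
[n]=1+\rho+\dots+\rho^{n-1},
\]
and use $[n]!$ and $\qb nk$ for the corresponding factorials and Gaussian
polynomials.

\subsection{The lattice}
There are $K$ vertical lines, numbered from the left and directed upwards, and
$L$ horizontal lines, numbered from the top and directed to the right. Vertical
line $i$ carries a rapidity $z_i=e^{u_i}$ and a field $\alpha_i$. Horizontal
line $j$ carries $y_j=e^{v_j}$ and $\beta_j$. These variables are generic in all
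proofs, and the resulting identities extend by continuity.

Bonds carry states in $\{0,\dots,M\}$, so our state $m$ is the state $m+1$ of
\cite{fwz}. At the crossing of a vertical line $(z,\alpha)$ and a horizontal
line $(y,\beta)$ we put $x=z/y$. The weight $X^{ij}_{kl}$ belongs to the vertex
with $i$ on top, $j$ on the right, $k$ on the left and $l$ below. It is zero
unless $i+j=k+l$.

\subsection{Weights}
For a line with field $\alpha$, define operators on $\CC^N$ by
\[
e|m\rangle=\sqrt{[m]}\sqrt{1-\rho^{m-1}\alpha^2}\,|m-1\rangle,\qquad
\kappa|m\rangle=\alpha\rho^m|m\rangle,
\]
with each square root fixed once and for all. With
$f=e^{\mathsf T}\kappa^{-1}$ one has $[e,f]=\kappa^{-1}-\kappa$. This is the
nilpotent, or colour, representation of $U_q(sl_2)$, $q^2=\rho^{-1}$.

The $N$--DA weights are the entries of the map
$X|k,l\rangle=\sum X^{ij}_{kl}|i,j\rangle$ that intertwines the two tensor
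products of the corresponding evaluation representations. We need only two of
the intertwining relations. For an ordered pair of lines with rapidities
$z_1,z_2$, let
\[
E=e\otimes1+\kappa\otimes e,\qquad E'=z_1\,e\otimes\kappa+z_2\,1\otimes e .
\]
The horizontal line comes first in the source of $X$ and second in its target.
Then
\begin{equation}\label{def}
XE=EX,\qquad XE'=E'X,\qquad X^{00}_{00}=(\alpha\beta x)_M .
\end{equation}
Lemma {\bf\ref{identify}} shows that these equations have exactly one solution,
so they serve as the definition of the model. The gauge and normalization are
those of \cite{fwz}; see appendix {\bf A}.

\subsection{Boundary conditions}
Let $K\geq L$ and $\m\in\{0,\dots,M\}^K$, with $|\m|=\sum m_i=ML$. We denote by
$Z_\m$ the partition function with state $0$ along the left and upper
boundaries, $M$ along the right boundary, and $\m$ along the lower boundary. The
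DWPF $Z^{DA}_{L\times L}$ is the case $K=L$, where $\m=M^L=(M,\dots,M)$.

\subsection{Weight functions}
For an ordered list of lines $(z_1,\alpha_1),\dots,(z_K,\alpha_K)$, put
$p_k=z_k/\alpha_k$ and
\begin{gather*}
P_k(t)=1-\frac t{p_k},\qquad
Q_k(t)=\alpha_k\Bigl(1-\frac t{\alpha_kz_k}\Bigr),\qquad
h(t,t')=\frac{1-\rho t/t'}{1-t/t'},\\
f_k(t)=\prod_{l<k}Q_l(t)\prod_{l>k}P_l(t).
\end{gather*}
For $\m\in\NN^K$ with $|\m|=n$, where $\NN=\{0,1,\dots\}$, define
\begin{equation}\label{W}
W_\m(t_1,\dots,t_n)=\sum_c\ \prod_{a=1}^nf_{c(a)}(t_a)
\prod_{c(a)<c(b)}h(t_a,t_b).
\end{equation}
The sum is over maps $c:\{1,\dots,n\}\to\{1,\dots,K\}$ that send $m_k$ variables
to line $k$. The {\sl string} of length $m$ starting at $s$ is
$(s,\rho^{-1}s,\dots,\rho^{1-m}s)$. We write $T_\n$ for the concatenation of the
strings of lengths $n_k$ starting at $p_k$.

\subsection{Properties of the weight functions}
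Properties {\bf 1}--{\bf 3} hold for every $\rho\neq0$. They are known for
generic $\rho$ \cite{tv,ftv}. We give proofs because we need them at roots of
unity.

\medskip\noindent{\bf Property 1.}
{\sl $W_\m$ is a symmetric polynomial of degree at most $K-1$ in each $t_a$, and
a polynomial in $\rho$.}

\smallskip
The sum is symmetric, and its poles at $t_a=t_b$ are at most simple, so they
cancel. The degree bound holds because $h$ stays bounded as either argument
tends to infinity.

\medskip\noindent{\bf Property 2.}
{\sl For $|\n|=|\m|$, we have $W_\m(T_\n)=0$ unless
$\sum_{l\geq k}m_l\geq\sum_{l\geq k}n_l$ for all $k$. Moreover
\begin{equation}\label{diag}
W_\m(T_\m)=\prod_{k<l}\ \prod_{r=0}^{m_k-1}P_l(\rho^{m_l-r}p_k)
\prod_{r=0}^{m_l-1}Q_k(\rho^{-r}p_l)\neq0 .
\end{equation}
The $W_\m$ with $|\m|=n$ are a basis of the symmetric polynomials in $n$
variables of degree at most $K-1$ in each.}

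\smallskip
First take $\rho$ generic, so that \eqref{W} can be evaluated term by term. We
have $f_l(p_k)=0$ for $l<k$, and $h(\rho^{-1}t,t)=0$. A non-zero term therefore
sends the whole string starting at $p_k$ to lines numbered $k$ or higher. This
gives the vanishing statement. If $\n=\m$, the only surviving term sends string
$k$ to line $k$ for every $k$. It equals \eqref{diag}, by the telescoping product
\begin{equation}\label{tel}
P_l(t)\prod_{r=0}^{m-1}h(t,\rho^{-r}p_l)=P_l(\rho^mt).
\end{equation}
Both identities extend to all $\rho\neq0$ by continuity, and \eqref{diag} remains
non-zero because the lines are generic. The matrix $W_\m(T_\n)$ is thus
triangular and invertible. Its size $\binom{n+K-1}n$ is the dimension of the
space.

\medskip
In particular, the two orderings of the lines $(y,\beta)$ and $(z,\alpha)$ give
two bases of one space. Indicating the ordering by a superscript, we define $R$
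by
\begin{equation}\label{R}
W^{\beta\alpha}_{(k,l)}=\sum_{i+j=k+l}R^{ij}_{kl}\,W^{\alpha\beta}_{(i,j)} .
\end{equation}

\medskip\noindent{\bf Property 3.}
{\sl Equation \eqref{R} remains true when the two lines are adjacent members of
a longer list. Consequently $R$ satisfies the Yang-Baxter equation.}

\smallskip
In \eqref{W}, fix the variables sent to each of the other lines. Summing over
the ways to divide the remaining variables gives the two-line weight function.
All other factors are independent of that division and of the order of the two
lines. The two sides of the Yang-Baxter equation both expand a three-line weight
function in the basis for the reversed list, so they agree.

\medskip\noindent{\bf Property 4.}
{\sl Let $\rho$ be a primitive $N$-th root of unity. If all $m_k\leq M$, then
$W_\m$ vanishes whenever $N$ of its variables form a wheel
$(t,\rho t,\dots,\rho^{M}t)$. Moreover}
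\begin{equation}\label{trunc}
R^{ij}_{kl}=0\quad\text{if }k,l\leq M\text{ and }\max(i,j)>M .
\end{equation}

Take $t$ and the other variables generic, so that no term of \eqref{W} is
singular. Since $h(t,\rho t)=0$, in a non-zero term $c$ is weakly decreasing
around the wheel. The wheel is closed, so $c$ is constant on it. This is
impossible, as no line receives $N$ variables.

Now evaluate \eqref{R} at the points $T_{(i,j)}$, for the ordering
$\alpha\beta$, with $\max(i,j)>M$. Each contains a wheel. The left side vanishes
there, and so do the terms on the right with both indices at most $M$. What
remains is a homogeneous linear system for the coefficients in \eqref{trunc}. By
Property {\bf 2} it is triangular with non-zero diagonal, which proves
\eqref{trunc}.

\begin{lemma}\label{identify}
Let $\gamma_m(\alpha)=\prod_{r=1}^m\sqrt{[r]}\sqrt{1-\rho^{r-1}\alpha^2}$. The
unique solution of \eqref{def} is
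\begin{equation}\label{gauge}
X^{ij}_{kl}=(\alpha\beta x)_M\,
\frac{\gamma_k(\beta)\gamma_l(\alpha)}{\gamma_i(\alpha)\gamma_j(\beta)}\,
R^{ij}_{kl},\qquad 0\leq i,j,k,l\leq M .
\end{equation}
\end{lemma}

\begin{proof}
A two-line weight function is linear in its last variable $t_n$. Letting
$t_n\to0$ and $t_n\to\infty$ in \eqref{W}, we find
\begin{multline*}
W_{(m_1,m_2)}=W_{(m_1-1,m_2)}+\alpha_1\rho^{m_1}W_{(m_1,m_2-1)}\\
-\frac{t_n}{z_1z_2}\bigl(z_1\alpha_2\rho^{m_2}W_{(m_1-1,m_2)}
+z_2W_{(m_1,m_2-1)}\bigr),
\end{multline*}
where terms with a negative index are zero. Inserting this in \eqref{R} gives,
for any $\rho\neq0$,
\begin{equation}\label{rec}
\begin{split}
R^{i+1,j}_{kl}+\alpha\rho^iR^{i,j+1}_{kl}
&=R^{ij}_{k-1,l}+\beta\rho^kR^{ij}_{k,l-1},\\
x\beta\rho^jR^{i+1,j}_{kl}+R^{i,j+1}_{kl}
&=\alpha\rho^lR^{ij}_{k-1,l}+xR^{ij}_{k,l-1},
\end{split}
\end{equation}
and clearly $R^{00}_{00}=1$. Under the substitution \eqref{gauge}, the relations
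\eqref{def} become \eqref{rec} for $i,j,k,l\leq M$, with the terms that have an
upper index $N$ left out. Those terms vanish by \eqref{trunc}, so \eqref{gauge}
is a solution. The left side of \eqref{rec} has determinant
$1-\rho^{i+j}\alpha\beta x\neq0$, so uniqueness follows by induction on $k+l$.
\end{proof}

\subsection{Weight functions on strings}
Let $T(s)$ be the concatenation of $L$ strings of length $M$, starting at
$s_1,\dots,s_L$. Define
\begin{equation}\label{S}
S_\m(s)=\frac{W_\m(T(s))}{\prod_{i<j}\delta(s_i,s_j)},\qquad
\delta(s,s')=s'^M(\rho s/s')_M=\frac{s^N-s'^N}{s-s'} .
\end{equation}
Since $\prod_{r=0}^{M-1}(-\rho^{-r})=\rho^{-1}$, we also have
\begin{equation}\label{Q}
\prod_{r=0}^{M-1}Q_k(\rho^{-r}s)=\rho^{-1}(s/z_k)^M(\alpha_kz_k/s)_M .
\end{equation}

\begin{lemma}\label{strings}
Let $\m\in\{0,\dots,M\}^K$ and $|\m|=ML$. Then $S_\m$ is a symmetric polynomial
of degree at most $M(K-L)$ in each $s_j$. For $K=L$ it is the constant
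\begin{equation}\label{const}
S_{M^L}=\prod_{k<l}\rho^{-1}z_k^{-M}(\alpha_k\alpha_lz_k/z_l)_M .
\end{equation}
\end{lemma}

\begin{proof}
The string of length $M$ starting at $s$ is a wheel with the single point
$\rho s$ removed. If $s_j=\rho^rs_i$ with $1\leq r\leq M$, strings $i$ and $j$
lie on the same wheel and miss different points, so together they contain it. By
Property {\bf 4}, the denominator in \eqref{S} divides the numerator. Both are
symmetric. In each $s_j$ the numerator has degree at most $M(K-1)$, and the
denominator has degree $M(L-1)$.

For $K=L$, we find the constant by setting $s_k=p_k$. In \eqref{diag} the product
of the $P_l$ is $p_l^{-M}\delta(p_k,p_l)$, and the product of the $Q_k$ is given
by \eqref{Q}.
\end{proof}

\subsection{Evaluation of the $N$--DA DWPF, $N\geq2$}
The first formula below is the one conjectured in \cite{fwz}. We obtain it as a
special case of the second.

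\begin{theorem}\label{main}
For all $N\geq2$, $L\geq1$ and every primitive $N$-th root of unity $\rho$,
\[
\boxed{\begin{aligned}
Z^{DA}_{L\times L}={}&\prod_{j=1}^L\Bigl(e^{(N-1)j(u_j-v_j)}
\prod_{k=1}^{N-1}\sqrt{1-\rho^{k-1}\alpha_j^2}\sqrt{1-\rho^{k-1}\beta_j^2}\Bigr)\\
&\times\prod_{1\leq i<j\leq L}\ \prod_{k=1}^{N-1}
\bigl(1-\rho^{k-1}\alpha_i\alpha_je^{u_i-u_j}\bigr)
\bigl(1-\rho^{k-1}\beta_i\beta_je^{v_j-v_i}\bigr)
\end{aligned}}
\]
\end{theorem}

\begin{theorem}\label{boundary}
Let $s_j=y_j/\beta_j$, and form $S_\m$ from the $K$ vertical lines. Then
\[
\boxed{\begin{aligned}
Z_\m={}&\rho^{KL-L(L+1)/2}\prod_{i=1}^Kz_i^{ML}\gamma_{m_i}(\alpha_i)
\prod_{j=1}^L\frac{\gamma_M(\beta_j)}{[M]!\,y_j^{Mj}s_j^{M(K-L)}}\\
&\times\prod_{1\leq i<j\leq L}(\beta_i\beta_jy_j/y_i)_M\ \cdot\
S_\m(s_1,\dots,s_L)
\end{aligned}}
\]
\end{theorem}

\begin{proof}[Proof of Theorems {\bf\ref{main}} and {\bf\ref{boundary}}]
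Let $H$ and $V$ be the lists of horizontal and vertical lines. Start from the
list $HV$ and use Property {\bf 3} to move each vertical line past all horizontal
ones. Each exchange is one vertex of the lattice, beginning at the lower left
corner. Hence
\begin{equation}\label{lattice}
W^{HV}_{(\mathbf0,\m)}=\sum_{\m',\n}\Z(\m;\m',\n)\,W^{VH}_{(\m',\n)},
\end{equation}
where $\Z(\m;\m',\n)$ is the partition function with weights $R$ and boundary
states $\mathbf0$ on the left, $\m$ below, $\m'$ on top and $\n$ on the right. By
\eqref{trunc}, only states at most $M$ occur anywhere in it.

Evaluate \eqref{lattice} at $T=T(s)$, which is the point $T_{(\mathbf0,M^L)}$ for
the list $VH$. By Property {\bf 2}, a non-zero term has $|\n|=ML$ and
$\m'=\mathbf0$. As all $n_j\leq M$, this forces $\n=M^L$. Empty lines at the head
of a list contribute only their factors $Q$ to \eqref{W}. So, with
$\Z_\m=\Z(\m;\mathbf0,M^L)$,
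\[
W^V_\m(T)\prod_{t\in T}\prod_{i=1}^LQ^H_i(t)
=\Z_\m\,W^H_{M^L}(T)\prod_{t\in T}\prod_{i=1}^KQ^V_i(t).
\]
By \eqref{S} and \eqref{Q}, this reads
\begin{multline}\label{ratio}
\Z_\m\prod_{i=1}^K\prod_{j=1}^L(\alpha_i\beta_jz_i/y_j)_M\\
=\frac{\rho^{(K-L)L}\prod_iz_i^{ML}}{\prod_jy_j^{ML}s_j^{M(K-L)}}
\prod_{i,j=1}^L(\beta_i\beta_jy_i/y_j)_M\ \frac{S^V_\m(s)}{S^H_{M^L}(s)} .
\end{multline}
The factors $\gamma$ in \eqref{gauge} cancel on internal bonds, so $Z_\m$ is the
left side of \eqref{ratio} times
$\prod_i\gamma_{m_i}(\alpha_i)/\prod_j\gamma_M(\beta_j)$. Insert \eqref{const}
for $S^H_{M^L}$ and use $\gamma_M(\beta)^2=[M]!\,(\beta^2)_M$. This gives Theorem
{\bf\ref{boundary}}.

For $K=L$, insert \eqref{const} for $S^V_{M^L}$ as well. The powers of $\rho$
cancel, and $z_j$ has exponent $ML-M(L-j)=Mj$. This gives Theorem
{\bf\ref{main}}.
\end{proof}

When $N=2$ and the occupied columns are $k_1<\dots<k_L$, equation \eqref{W} gives
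$S_\m=\det\bigl(f_{k_a}(s_b)\bigr)/\prod_{a<b}(s_b-s_a)$. Theorem
{\bf\ref{boundary}} is then the familiar product of a deformed Weyl denominator
and a generalized Schur polynomial.

\section{The models at arbitrary $\rho$}

\subsection{The question}
The weights $R$ exist for every $\rho\neq0$, with states in $\NN$. Fix
$M=N-1\geq1$. Let $\Z_L$ be their $L\times L$ partition function with $0$ on the
left and upper boundaries and $M$ on the other two. We ask for which $\rho$ this
rational function of $\{z,y,\alpha,\beta\}$ is a product.

\subsection{Factorized functions}
Call a non-zero rational function {\sl factorized} if it is a product of a
constant, a Laurent monomial, and integer powers of binomials $1-c\mu$, where
$c\in\CC$ and $\mu$ is a Laurent monomial.

This property survives sending a variable to $0$ or $\infty$, or to a monomial
in the other variables, provided that the limit is finite and non-zero. In the
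first two cases, each binomial is unchanged or asymptotic to a monomial. In the
third, write the variable as $\xi$ times the monomial and let $\xi\to1$. The
binomials that vanish have the form $1-\xi^k$. Their total order is zero, so they
contribute a constant.

\subsection{The converse}

\begin{theorem}\label{converse}
Let $\rho\neq0$ and $L\geq2$. Then $\Z_L$ is factorized if and only if $\rho$ is
a primitive $N$-th root of unity.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{ratio} and \eqref{const}. For necessity we first
record some facts about the weights. By \eqref{rec}, all $R^{ij}_{kl}$ are regular
at $x=0$. By \eqref{closed} in appendix {\bf A}, they vanish there if $j>k$, and
\begin{align}
R^{ij}_{0l}&=x^j(\beta^2)_j\{\beta,\alpha x\}_i/(\alpha\beta x)_l,\label{left}\\
R^{MM}_{MM}&=\sum_{d=0}^Mc_d\,
\frac{\{x,\alpha\beta\}_{M-d}\{\alpha,\beta x\}_d\{\beta,\alpha x\}_d}
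{(\alpha\beta x)_{M+d}},\qquad c_d=\qb Md\qb{M+d}d.\label{full}
\end{align}
Taking the coefficient of $w^M$ in $(w)_M/(w)_{M+1}=1/(1-\rho^Mw)$, with the
$q$-binomial theorem, gives
\begin{equation}\label{chu}
\sum_{d=0}^M(-1)^{M-d}\rho^{\binom{M-d}2}c_d=\rho^{M^2}.
\end{equation}
In particular $R^{MM}_{MM}=\rho^{M^2}(\alpha\beta)^M$ at $x=0$.

Suppose $\Z_L$ is factorized, and set $z_1=\beta_Ly_L/\alpha_1$. By \eqref{left},
the lower left vertex is $R^{0M}_{0M}=(\beta_L/\alpha_1)^M$, and the rest of the
first column is empty. If $L>2$, let $y_L\to\infty$. The horizontal states in the
rest of the bottom row then cannot increase. They begin and end with $M$, so all
these vertices are $R^{MM}_{MM}$, and the limit is a non-zero monomial times
$\Z_{L-1}$. We may therefore assume $L=2$. In that case the specialization of
$z_1$ already leaves a single configuration, of weight
$(\beta_2/\alpha_1)^MR^{0M}_{0M}R^{MM}_{MM}$. Hence $R^{MM}_{MM}$ is factorized.

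In \eqref{full}, put $\beta=bx/\alpha$, divide by $x^M$ and let $x\to0$. It
follows that
\[
G(\alpha,b)=\sum_{d=0}^Mc_d\,(b)_{M-d}\{b,\alpha^2\}_d
\]
is factorized. The irreducible factors of a binomial are binomials, and $G$ is a
polynomial with $G(0,0)=1$. So $G$ is a product of factors $1-c\alpha^ib^j$ with
$i,j\geq0$.

Give $\alpha$ degree $1$ and $b$ degree $2$. Then $\deg G\leq2M$, while $G(0,b)$
already has degree $2M$, by \eqref{chu}. Thus no factor contains $\alpha$. This
means that $G(\alpha,0)=1$, that is, $c_1=\dots=c_M=0$.

From $c_1=[M][M+1]=0$, we see that $\rho$ has finite order $d$, with
$2\leq d\leq M+1$. The $q$-Lucas theorem gives $\qb nd=\lfloor n/d\rfloor$. If
$d\leq M$, this makes $c_d\neq0$. Hence $d=N$.
\end{proof}

\section{The elliptic $N$-state height models}

\subsection{Theta functions}
Fix a nome $0<|\mathsf q|<1$ and put
\[
\theta(x)=\prod_{k\geq0}(1-\mathsf q^kx)(1-\mathsf q^{k+1}/x),\qquad
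\langle a\rangle=\prod_{r=0}^{M-1}\theta(\rho^ra).
\]
The zeros of $\theta$ are simple and lie at the integer powers of $\mathsf q$,
and $\theta(\mathsf qx)=\theta(1/x)=-\theta(x)/x$.

\subsection{Elliptic weight functions}
Given a list of lines, states $\m$ and a generic initial height $\lambda_0$,
define $\lambda_k=\lambda_{k-1}\alpha_k\rho^{m_k}$. Define $W_\m$ by \eqref{W},
now with
\begin{gather*}
P_k(t)=\theta(t/p_k),\qquad
Q_k(t)=\alpha_k\theta\Bigl(\frac t{\alpha_kz_k}\Bigr),\qquad
h(t,t')=\frac{\theta(\rho t/t')}{\theta(t/t')},\\
f_k(t)=\theta(\lambda_{k-1}\lambda_kt/z_k)\prod_{l<k}Q_l(t)\prod_{l>k}P_l(t).
\end{gather*}
Up to conventions, these are the functions of \cite{ftv}. Under
$t_a\to\mathsf qt_a$, a term with $c(a)=k$ is multiplied by
\begin{equation}\label{mult}
\frac{z_1\cdots z_K}{(-t_a)^K\lambda_{k-1}\lambda_k}\,
\frac{\prod_{l<k}\alpha_l\rho^{m_l}}{\prod_{l>k}\alpha_l\rho^{m_l}}
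=\frac{z_1\cdots z_K}{(-t_a)^K\lambda_0\lambda_K}.
\end{equation}
For fixed $n=|\m|$, this does not depend on $k$, on $\m$ or on the order of the
lines.

\subsection{Properties}
Symmetry removes the poles at $t_a=t_b$, and \eqref{mult} removes their
translates. So Property {\bf 1} now says that $W_\m$ is symmetric and holomorphic
on $(\CC^\times)^n$, with multiplier \eqref{mult}, and is holomorphic in $\rho$.
Functions of one variable with this multiplier form a space of dimension $K$, so
the symmetric functions again form a space of dimension $\binom{n+K-1}n$.

The proofs of Properties {\bf 2} and {\bf 4} used only this dimension, the zeros
$P_k(p_k)=h(t,\rho t)=0$, and \eqref{tel}. They remain valid. The one change is
that \eqref{diag} acquires the non-zero factor
$\prod_k\prod_{r<m_k}\theta(\rho^{m_k-r}\lambda_{k-1}^2)$.

Equation \eqref{R} now defines $R^{ij}_{kl}(\lambda_0)$. Property {\bf 3} holds
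with $R$ taken at the height that precedes the two exchanged lines, because only
the height between them changes. It yields the dynamical Yang-Baxter equation.
Finally, \eqref{Q} holds with $\langle\,\cdot\,\rangle$ in place of
$(\,\cdot\,)_M$.

\subsection{The weights}
Let $\rho$ be a primitive $N$-th root of unity. Give the upper left face of the
lattice the height $\lambda$. On stepping right or down across a bond with field
$\alpha$ and state $m$, multiply the height by $\alpha\rho^m$. A vertex whose
upper left face has height $\lambda'$ receives the weight
$\langle\alpha\beta x\rangle R^{ij}_{kl}(\lambda')$.

By \eqref{trunc}, this is an integrable height model with states $0,\dots,M$.
For $N=2$ it is, up to gauge, the Felderhof-type model of \cite{fwz2}. With domain
wall boundary conditions, the heights along the lower and right boundaries are
\[
\mu_k=\lambda\rho^{-k}\beta_1\cdots\beta_L\,\alpha_1\cdots\alpha_k,\qquad
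\nu_k=\lambda\rho^{-k}\alpha_1\cdots\alpha_L\,\beta_1\cdots\beta_k .
\]

\subsection{Evaluation of the elliptic DWPF}

\begin{theorem}\label{elliptic}
For all $N\geq2$ and $L\geq1$,
\[
\boxed{\begin{aligned}
Z^{ell}_{L\times L}={}&
\Bigl\langle\rho\lambda^2\prod_{j=1}^L\frac{\alpha_j\beta_jy_j}{z_j}\Bigr\rangle\,
\frac{\prod_{k=1}^{L-1}\langle\rho\mu_k^2\rangle}
{\prod_{k=0}^{L-1}\langle\rho\nu_k^2\rangle}\,
\prod_{j=1}^L\Bigl(\frac{z_j}{y_j}\Bigr)^{Mj}\langle\beta_j^2\rangle\\
&\times\prod_{1\leq i<j\leq L}\langle\alpha_i\alpha_jz_i/z_j\rangle
\langle\beta_i\beta_jy_j/y_i\rangle
\end{aligned}}
\]
\end{theorem}

\begin{proof}
We need the analogue of \eqref{const}. Define $S=S_{M^L}$ by \eqref{S}, with
$\delta(s,s')=s'^M\langle\rho s/s'\rangle$. Since $\prod_{r=1}^M(-\rho^r)=1$, this
$\delta$ is symmetric and $\delta(\mathsf qs,s')=(s'/s)^M\delta(s,s')$. Its zeros
are simple. By Property {\bf 4} and \eqref{mult}, $W_{M^L}(T(s))$ vanishes on all
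of them, so $S$ is holomorphic on $(\CC^\times)^L$.

Under $s_i\to\mathsf qs_i$, the function $S$ is multiplied by
$C(s_1\cdots s_L)^{-M}$, where the constant $C$ is the same for all $i$. Replacing
$(s_i,s_j)$ by $(\xi s_i,s_j/\xi)$ therefore gives a holomorphic function of
$\xi\in\CC^\times$ that is invariant under $\xi\to\mathsf q\xi$. It is constant,
so $S$ depends only on $s_1\cdots s_L$.

Set $s_k=p_k$ for $k\geq2$ and leave $s_1$ free. As in Property {\bf 2}, string
$L$ must fill line $L$, then string $L-1$ must fill line $L-1$, and so on, which
leaves line $1$ for string $1$. Evaluating this single term by \eqref{tel} and
\eqref{Q}, we obtain
\begin{equation}\label{ellS}
S(s)=\Bigl\langle\rho\lambda_0^2\prod_{k=1}^L\frac{s_k}{p_k}\Bigr\rangle
\prod_{k=1}^{L-1}\langle\rho\lambda_k^2\rangle
\prod_{k<l}\rho^{-1}z_k^{-M}\langle\alpha_k\alpha_lz_k/z_l\rangle .
\end{equation}
Both sides depend only on $s_1\cdots s_L$, so this holds for all $s$.

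The derivation of \eqref{ratio} used only Properties {\bf 2}--{\bf 4} and
\eqref{Q}. It therefore holds with $\langle\,\cdot\,\rangle$ in place of
$(\,\cdot\,)_M$, where $S^V$ has initial height $\mu_0$ and $S^H$ has initial
height $\nu_0$. For $K=L$ its left side is $Z^{ell}_{L\times L}$. Substituting
\eqref{ellS} for $S^V$ and $S^H$, at $s_j=y_j/\beta_j$, proves the theorem.
\end{proof}

\section{The $N^n$-state $sl(n+1)$ models}

\subsection{The weights}
Bonds now carry vectors in $\NN^n$. Write $A,B,C,D$ for the states below, on the
left, on top and on the right of a vertex, with $A+B=C+D$. Put
\[
\Phi(P,B;a,b)=\frac{(a)_{|P|}(b/a)_{|B-P|}}{(b)_{|B|}}
\Bigl(\frac ba\Bigr)^{|P|}\rho^{\sum_{i<j}(B_i-P_i)P_j}\prod_{i=1}^n\qb{B_i}{P_i}.
\]
We use the following result of \cite{kmmo,bm}, in the form stated in
\cite[Section 2.1]{bw}. Let $\rho$ be generic. Let each line carry a spectral
parameter and a positive integer that bounds the sum of the entries of its
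states. At a vertex, let $\ell$ and $\ell'$ be the horizontal and vertical bounds,
and $\xi$ the ratio of the horizontal to the vertical parameter. Then the weights
\begin{multline}\label{BM}
\xi^{|D|-|B|}\rho^{|A|\ell-|D|\ell'}\\
\times\sum_P\Phi(C-P,C+D-P;\rho^{\ell-\ell'}\xi,\rho^{-\ell'}\xi)\,
\Phi(P,B;\rho^{-\ell}/\xi,\rho^{-\ell}),
\end{multline}
with $0\leq P_i\leq\min(B_i,C_i)$, satisfy the Yang-Baxter equation.

For fixed external states, that equation is an identity of rational functions
which holds for all large bounds. We may therefore replace $\rho^{-\ell}$ and
$\rho^{-\ell'}$ by free variables $\beta^2$ and $\alpha^2$. We give the line
$(z,\alpha)$ the spectral parameter $\alpha/z$, so that $\xi=\beta x/\alpha$. Apart
from monomials, the only denominators are $(\alpha\beta x)_k$ and $(\beta^2)_k$,
so we may then take $\rho$ to be a primitive $N$-th root of unity. Finally we
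multiply all weights by $(\alpha\beta x)_J$, where $J=nM$, and call the result
$U(A,B;C,D)$.

\subsection{Truncation}
Call a state {\sl admissible} if all its entries are at most $M$. Each term of
\eqref{BM} contains, for every $i$, the factor
\[
\qb{C_i+D_i-P_i}{D_i}\qb{B_i}{P_i}
=\frac{[A_i]!\,[B_i]!}{[C_i]!\,[D_i]!}\qb{A_i+B_i-P_i}{A_i}\qb{C_i}{P_i}.
\]
So if $C$ and $D$ are admissible, the weight vanishes unless $A$ and $B$ are too.
Working backwards from the outgoing bonds, we see that the Yang-Baxter equation
holds with all states admissible. This defines a model with $N^n$ states per
bond. For $n=1$, comparison with \eqref{closed} shows that it is the $N$--DA model,
up to gauge factors and monomials in the fields.

\subsection{Boundary conditions and special vertices}
Let $F=(M,\dots,M)$. The DWPF $Z^{(n)}_{L\times L}$ has $0$ on the left and upper
boundaries and $F$ on the other two, so all $n$ colours occur in it. From
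\eqref{BM},
\begin{equation}\label{U0}
U(A,0;C,D)=c\,(\alpha x/\beta)^{|D|}(\alpha x/\beta)_{|C|}(\beta^2)_{|D|}
(\rho^{|A|}\alpha\beta x)_{J-|A|},
\end{equation}
where $c$ depends only on $C$, $D$ and $\rho$, and $c=1$ if $C=0$. In
$U(F,F;F,F)$ only $P=F$ contributes, because $\qb{2M-P_i}M=0$ for $P_i<M$. The
line-permuting vertices are thus
\[
a_+=U(0,0;0,0)=(\alpha\beta x)_J,\qquad
a_-=U(F,F;F,F)=(\alpha x/\beta)^J(\alpha\beta/x)_J .
\]

\subsection{Evaluation of the $sl(n+1)$ DWPF}

\begin{theorem}\label{rank}
For all $N\geq2$, $n\geq1$ and $L\geq1$, with $J=n(N-1)$,
\[
\boxed{Z^{(n)}_{L\times L}=\prod_{j=1}^L
\Bigl(\frac{\alpha_jz_j}{\beta_jy_j}\Bigr)^{Jj}(\beta_j^2)_J
\prod_{1\leq i<j\leq L}(\alpha_i\alpha_jz_i/z_j)_J\,(\beta_i\beta_jy_j/y_i)_J}
\]
\end{theorem}

\begin{proof}
The truncation and the weights above allow us to use the argument of
\cite{fwz}, provided that zeros are counted with multiplicity. Write $Z$ for the
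DWPF.

By \eqref{U0}, each weight in the first column is a polynomial in $z_1$ of degree
at most $J$, divisible by $z_1^{|D|}$. The numbers $|D|$ in that column add up to
$J$. So $Z/z_1^J$ is a polynomial in $z_1$ of degree at most $J(L-1)$.

Attach a crossing below the first two columns, with both incoming states $F$. By
admissibility it is an $a_-$ vertex. The Yang-Baxter equation carries it to the
top, where it is an $a_+$ vertex. Repeating this, we obtain
\[
Z\prod_{i=2}^L\Bigl(\frac{\alpha_1z_1}{\alpha_iz_i}\Bigr)^J
(\alpha_1\alpha_iz_i/z_1)_J=Z'\prod_{i=2}^L(\alpha_1\alpha_iz_1/z_i)_J,
\]
where $Z'$ has the first vertical line moved to the last position. At the zeros
in $z_1$ of the product on the right, $Z'$ is regular and the product on the left
is non-zero, since the variables are generic. By the degree bound, $Z$ equals
$z_1^J\prod_{i\geq2}(\alpha_1\alpha_iz_1/z_i)_J$ times a factor independent of
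$z_1$. The boxed product has the same form, so it suffices to compare the two at
$z_1=\beta_Ly_L/\alpha_1$.

At that point \eqref{U0} forces $C=0$ at the lower left vertex, whose weight is
then $(\beta_L^2)_J$. The rest of the first column consists of $a_+$ vertices. By
admissibility, the rest of the bottom row consists of $a_-$ vertices. So $Z$ is
the DWPF without these two lines, multiplied by
\[
(\beta_L^2)_J\prod_{j=1}^{L-1}(\beta_j\beta_Ly_L/y_j)_J
\prod_{i=2}^L\Bigl(\frac{\alpha_iz_i}{\beta_Ly_L}\Bigr)^J
(\alpha_i\beta_Ly_L/z_i)_J .
\]
The boxed product, divided by the one without these two lines, reduces to this
same factor when $\alpha_1z_1=\beta_Ly_L$. The case $L=1$ is \eqref{U0}, and the
theorem follows by induction.
\end{proof}

\section{Remarks}

The argument of section {\bf 1} explains why the horizontal and vertical
variables separate. With $L$ lines and $ML$ variables, only one weight function
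has all its states at most $M$. The DWPF is, up to explicit factors, the ratio of
this function for the vertical lines to the same function for the horizontal
lines. On strings, each is a constant multiple of the same product
$\prod_{i<j}\delta(s_i,s_j)$.

In the elliptic case the wheels account for all but $M$ zeros in each variable.
The remaining ones form the first factor in Theorem {\bf\ref{elliptic}}, which is
the only theta factor that couples the two sets of rapidities.

We have not treated models that are both elliptic and of higher rank. Nor have we
treated nilpotent representations of $U_q(sl_{n+1})$ with general highest weight,
for which each line carries $n$ external fields.

\section*{Appendix A}

For every $\rho\neq0$ and $i+j=k+l$,
\begin{multline}\label{closed}
R^{ij}_{kl}=x^{j-k}\frac{(\beta^2)_j}{(\beta^2)_k}
\sum_{r=0}^{\min(i,k)}\qb ir\qb{k+l-r}l\\
\times\frac{\{x,\alpha\beta\}_r\{\alpha,\beta x\}_{k-r}\{\beta,\alpha x\}_{i-r}}
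{(\alpha\beta x)_{k+l-r}} .
\end{multline}
Up to gauge and normalization, this is the known formula for higher spin weights
\cite{man,bm}. We derive it in our conventions.

\subsection*{Derivation}
For symmetric functions $G$ and $G'$, let
\[
G*G'=\sum G(t_I)\,G'(t_{I'})\prod_{a\in I,\,b\in I'}h(t_a,t_b),
\]
summed over divisions of the variables into sets $I,I'$ of the appropriate
sizes. This product is associative. For a linear polynomial $g=g_0-g_1t$, put
$g^{(m)}=\prod_{a=1}^mg(t_a)$, and write
$(g|g')_m=\{g_0g_1',g_1g_0'\}_m$. Then, for linear $f,g,g'$,
\[
g^{(i)}*g^{(j)}=\qb{i+j}ig^{(i+j)},\qquad
f^{(m)}=\sum_{i+j=m}\frac{(f|g')_i\,(g|f)_j}{(g|g')_m}\ g^{(i)}*g'^{(j)} .
\]
For the first identity, $1^{(i)}*1^{(j)}$ is constant, as in Property {\bf 1}.
Setting one variable to zero gives the Pascal recursion for Gaussian polynomials.

In the second, both sides are linear in $t_m$. The coefficients $c_{ij}$ in the
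sum satisfy
\[
g_0c_{i+1,j}+\rho^ig_0'c_{i,j+1}=f_0c_{ij},\qquad
\rho^jg_1c_{i+1,j}+g_1'c_{i,j+1}=f_1c_{ij}.
\]
By induction on $m$, these relations say that the two sides have the same
constant term and the same coefficient of $t_m$.

Rescale the $t_a$ so that $z=1$. Then
$W^{\beta\alpha}_{(k,l)}=P_\alpha^{(k)}*Q_\beta^{(l)}$ and
$W^{\alpha\beta}_{(i,j)}=P_\beta^{(i)}*Q_\alpha^{(j)}$, where
\[
P_\alpha=1-\alpha t,\quad Q_\alpha=\alpha-t,\quad
P_\beta=1-\beta xt,\quad Q_\beta=\beta-xt .
\]
Expand $P_\alpha^{(k)}$ in the products $P_\beta^{(r)}*Q_\beta^{(k-r)}$, and merge
the two powers of $Q_\beta$. Next expand $Q_\beta^{(k+l-r)}$ in the products
$P_\beta^{(i-r)}*Q_\alpha^{(j)}$, and merge the two powers of $P_\beta$. The result
is \eqref{closed}.

\subsection*{Comparison with the tables}
After adding $1$ to every state, \eqref{gauge} and \eqref{closed} give the $6$
weights for $N=2$ and the $19$ weights for $N=3$ listed in \cite{fwz}. For
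example, when $N=3$,
\begin{align*}
X^{11}_{11}&=[2](\alpha-\beta x)(\beta-\alpha x)
+(x-\alpha\beta)(1-\rho\alpha\beta x)\\
&=(1-\alpha^2)(1-\rho\beta^2)x-(\beta-\alpha x)(\beta x-\rho\alpha).
\end{align*}
The $N=4$ table in the arXiv version of \cite{fwz} has some misprints. For
instance, the entry that corresponds to our $X^{12}_{03}$ lacks the factor
$x^2(\beta-\alpha x)$, which Properties 1 and 3 of that paper require. Equations
\eqref{gauge} and \eqref{closed} give
$X^{12}_{03}=\sqrt{[3](\rho\alpha^2)_2(\beta^2)_2}\;x^2(\beta-\alpha x)$.

\begin{thebibliography}{99}

\bibitem{korepin} V E Korepin,
{\sl Calculation of norms of Bethe wave functions},
Commun. Math. Phys. {\bf 86} (1982) 391.

\bibitem{izergin} A G Izergin,
{\sl Partition function of the six-vertex model in a finite volume},
Sov. Phys. Dokl. {\bf 32} (1987) 878.

\bibitem{cfk} A Caradoc, O Foda and N Kitanine,
{\sl Higher spin vertex models with domain wall boundary conditions},
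arXiv:math-ph/0601061.

\bibitem{cfwz} A Caradoc, O Foda, M Wheeler and M Zuparic,
{\sl On the trigonometric Felderhof model with domain wall boundary conditions},
J. Stat. Mech. (2007) P03010.

\bibitem{da} T Deguchi and Y Akutsu,
{\sl Colored vertex models, colored IRF models and invariants of trivalent
colored graphs}, J. Phys. Soc. Japan {\bf 62} (1993) 19.

\bibitem{fwz} O Foda, M Wheeler and M Zuparic,
{\sl Factorized domain wall partition functions in trigonometric vertex models},
J. Stat. Mech. (2007), arXiv:0709.4540.

\bibitem{fwz2} O Foda, M Wheeler and M Zuparic,
{\sl Two elliptic height models with factorized domain wall partition functions},
arXiv:0711.3058.

\bibitem{abw} A Aggarwal, A Borodin and M Wheeler,
{\sl Colored fermionic vertex models and symmetric functions}, arXiv:2101.01605.

\bibitem{bbf} B Brubaker, D Bump and S Friedberg,
{\sl Schur polynomials and the Yang-Baxter equation}, arXiv:0912.0911.

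\bibitem{tv} V Tarasov and A Varchenko,
{\sl Geometry of $q$-hypergeometric functions, quantum affine algebras and
elliptic quantum groups}, Ast\'erisque {\bf 246} (1997).

\bibitem{ftv} G Felder, V Tarasov and A Varchenko,
{\sl Solutions of the elliptic qKZB equations and Bethe ansatz I},
arXiv:q-alg/9606005.

\bibitem{bp} A Borodin and L Petrov,
{\sl Higher spin six vertex model and symmetric rational functions},
Selecta Math. {\bf 24} (2018) 751.

\bibitem{prs} S Pakuliak, V Rubtsov and A Silantyev,
{\sl SOS model partition function and the elliptic weight functions},
arXiv:0802.0195.

\bibitem{fjmmt} B Feigin, M Jimbo, T Miwa, E Mukhin and Y Takeyama,
{\sl Symmetric polynomials vanishing on the diagonals shifted by roots of unity},
arXiv:math/0209126.

\bibitem{kmmo} A Kuniba, V V Mangazeev, S Maruyama and M Okado,
{\sl Stochastic $R$ matrix for $U_q(A_n^{(1)})$},
Nucl. Phys. B {\bf 913} (2016) 248.

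\bibitem{bm} G Bosnjak and V V Mangazeev,
{\sl Construction of $R$-matrices for symmetric tensor representations related to
$U_q(\widehat{sl_n})$}, J. Phys. A {\bf 49} (2016) 495204.

\bibitem{bw} A Borodin and M Wheeler,
{\sl Observables of coloured stochastic vertex models and their polymer limits},
arXiv:2001.04913.

\bibitem{man} V V Mangazeev,
{\sl On the Yang-Baxter equation for the six-vertex model},
Nucl. Phys. B {\bf 882} (2014) 70.

\end{thebibliography}

\end{document}
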